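# Sinai localization on a strip: a short proof from the invariant measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolthausen and Goldsheid proved that a recurrent random walk in an i.i.d. environment on a strip localizes on the scale $(\log t)^2$, unless the law of the environment is supported on an explicit algebraic set. We give a short proof of their theorem, under a weaker ellipticity assumption. The potential is defined as minus the logarithm of the invariant measure of the walk. A single flux identity then yields both its invariance principle and the algebraic condition. No products of random matrices, Lyapunov exponents or contraction estimates are used.

## 1. Introduction

### The theorem

Fix $m\ge1$. The strip $\mathbb Z\times\{1,\dots,m\}$ is the union of the layers $L_n=\{n\}\times\{1,\dots,m\}$. Let $\mathcal J$ be the set of triples $(P,Q,R)$ of non-negative $m\times m$ matrices with $(P+Q+R)\mathbf 1=\mathbf 1$. The environment is an i.i.d. sequence $\omega_n=(P_n,Q_n,R_n)\in\mathcal J$, $n\in\mathbb Z$, with law $\mathbb P$ and expectation $\mathbb E$. Let $\mathcal J_0$ be the support of the law of $\omega_0$.

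Given $\omega$, the walk $\xi_t=(X_t,Y_t)$ jumps from $(n,i)$ to $(n+1,j)$, $(n-1,j)$, $(n,j)$ with probabilities $P_n(i,j)$, $Q_n(i,j)$, $R_n(i,j)$ respectively. Its law and expectation when started at $x$ are $\mathbf P^\omega_x$ and $\mathbf E^\omega_x$, and we usually omit $\omega$. We write $\tau_x$ and $\tau_n$ for the first time $t\ge1$ at which the walk is at the site $x$, respectively in the layer $L_n$.

The ellipticity condition of [BG08] is that, for some $\varepsilon>0$ and $l\in\mathbb N$, every $(P,Q,R)\in\mathcal J_0$ satisfies
$$
\|R^l\|\le1-\varepsilon,\qquad ((I-R)^{-1}P)(i,j)\ge\varepsilon,\qquad ((I-R)^{-1}Q)(i,j)\ge\varepsilon\quad\text{for all }i,j. \tag{C}
$$
Here $\|\cdot\|$ is the maximal absolute row sum. We need only the following: for some $\kappa>0$, almost surely,
$$
\mathbf P_x(\tau_y<\tau_x)\ge\kappa\quad\text{whenever $x$ and $y$ lie in adjacent layers.} \tag{E}
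$$

*Condition (C) implies (E).* Let $x=(n,i)$ and $y\in L_{n\pm1}$. By (C), the walk from $x$ first exits $L_n$ at $y$ with probability at least $\varepsilon$. Let $p$ be the probability that it does so without returning to $x$. Decomposing at the last visit to $x$ before the exit gives
$$
\varepsilon\le p\sum_{k\ge0}R_n^k(i,i)\le p\,l/\varepsilon .
$$
So (E) holds with $\kappa=\varepsilon^2/l$.

Under (E) the walk is irreducible. Recurrence is defined in [BG08] by $\limsup X_t=+\infty$ and $\liminf X_t=-\infty$ almost surely. Since $L_0$ is finite, this is the same as recurrence of the Markov chain.

Finally, let $\mathcal J_{al}$ be the set of $(P,Q,R)\in\mathcal J$ for which some probability row vector $\rho$ satisfies
$$
\rho(P+Q+R)=\rho,\qquad \rho(P-Q)\mathbf 1=0 .
$$
Under (C) the matrix $P+Q+R$ is irreducible, so the first equation determines $\rho$.

**Theorem.** *Assume (C), or just (E). Suppose that the walk is recurrent for $\mathbb P$-almost every $\omega$, and that $\mathcal J_0\not\subset\mathcal J_{al}$. Then there are random variables $b_t=b_t(\omega)$, converging in law as $t\to\infty$, such that for every starting point $z$ and every $\eta>0$,*
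$$
\mathbb P\left\{\omega:\ \mathbf P^\omega_z\left(\Big|\frac{X_t}{(\log t)^2}-b_t\Big|\le\eta\right)\ge1-\eta\right\}\longrightarrow1 .
$$
*The limit law is that of $b(\sigma B)$, where $\sigma>0$ is a constant, $B$ is a two-sided standard Brownian motion, and $b(\cdot)$ is the valley bottom defined in Section 4.*

### Previous work

For nearest-neighbour walks on $\mathbb Z$ this is Sinai's theorem [Si]. Other proofs of that case are in [Go84], [Z] and [A], and the limit law was computed by Golosov [Go86] and Kesten [Ke]. Letchikov and Brémont treated special classes of walks with bounded jumps; see [BG08, Section 1].

Under (C), the theorem is Theorem 1 of Bolthausen and Goldsheid [BG08], and theirs is the only proof I know of. Juhász [J] gave a renormalization-group derivation of the scaling in the physics literature. Dolgopyat and Goldsheid [DG18, DG19, DG21] developed the matrix method of [BG00, BG08] further, to treat the diffusive recurrent case and invariant measures.

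### What is new

The contribution is the proof. In [BG08] the potential is the logarithm of the norm of a product of matrices, which are built from a nonlinear matrix recursion. It is then shown to control the invariant measure. We start instead from the invariant measure, which exists because the walk is recurrent.

The key observation is Lemma 1: up to a bounded error, the increment of this potential over an interval depends only on the environment in that interval. A bounded error is enough, so no decay of dependence has to be proved.

| Step | In [BG08] | Here |
|---|---|---|
| Existence of the potential | Convergence of the matrix recursion, from [BG00] | Invariant measure of a recurrent chain |
| Zero mean | Lyapunov exponent criterion, from [BG00] | Divergence of the Green function |
| Invariance principle | Exponential contraction and a Poisson equation for an auxiliary chain | Flux identity and a weak limit |
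| Algebraic condition | Fixed points and the support of the auxiliary stationary law | Averaging two linear equations |
| Estimates for the walk | Matrix solutions of boundary problems, reflected chains, a mirror potential | One excursion count |

The weaker hypothesis (E) costs nothing, and gives a slightly stronger result for walks with bounded jumps (Section 5).

Several ideas are borrowed. Lemma 3 is a martingale–coboundary decomposition in the sense of Gordin [Gor], whose method is also used in [BG08]. General criteria for such decompositions are in [V] and [Gi]. The idea that additivity up to a bounded error suffices for a martingale approximation appears in the work of Björklund and Hartnick on quasimorphisms [BH]. Section 4 follows the classical valley strategy of Sinai and Golosov, with the description of the bottom used in [Ke] and [Z]. All these steps are proved below.

### Standard results used

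Besides the ergodic theorem and elementary properties of Brownian motion, we use three textbook results.

**(F1)** [N, Theorems 1.7.5 and 1.7.6]. An irreducible recurrent Markov chain on a countable set has an invariant measure $\pi$ with $0<\pi<\infty$. It is unique up to a constant factor, and
$$
\pi(y)/\pi(x)=\mathbf E_x\,\#\{0\le s<\tau_x:\ \xi_s=y\}.
$$

**(F2)** [Bi, Theorem 23.1]. The partial sums of a stationary ergodic sequence of martingale differences with variance $\sigma^2\in(0,\infty)$, linearly interpolated and diffusively rescaled, converge in law to $\sigma B$ in the uniform topology on each $[0,T]$.

**(F3)** Skorokhod coupling [Ka, Theorems 4.30 and 6.10]. Let $W_t$ be measurable maps from the space of environments to a Polish space, and suppose that $W_t(\omega)$ converges in law to $\mu$. Then some probability space carries environments $\omega^{(t)}$, each of law $\mathbb P$, and a random element $w$ of law $\mu$, such that $W_t(\omega^{(t)})\to w$ almost surely.

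## 2. The potential

Call $\omega$ *good* if (E) holds and the walk is recurrent. The good environments form a set of full measure, invariant under the shift $(\theta\omega)_n=\omega_{n+1}$. Throughout, $\omega$ is good. In Sections 2 and 3, the constants $C$ and those implicit in $O(\cdot)$ depend only on $\kappa$ and $m$.

Let $\pi=\pi^\omega$ be the invariant measure with $\pi(o)=1$, where $o=(0,1)$. It is measurable in $\omega$ by (F1). Define the **potential**
$$
V_n=-\log\pi(n,1),\qquad n\in\mathbb Z .
$$
Uniqueness of the invariant measure gives
$$
V_n\circ\theta^k=V_{n+k}-V_k . \tag{1}
$$
If $x$ and $y$ lie in adjacent layers, then $\pi(y)/\pi(x)\ge\mathbf P_x(\tau_y<\tau_x)\ge\kappa$ by (F1). Applying this once or twice, we get
$$
|V_{n+1}-V_n|\le\log(1/\kappa),\qquad \kappa^2e^{-V_n}\le\pi(x)\le\kappa^{-2}e^{-V_n}\quad(x\in L_n). \tag{2}
$$

**Lemma 1 (flux and locality).** *For $k<n$,*
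$$
\sum_{x\in L_k}\pi(x)\,\mathbf P_x(\tau_n<\tau_k)=\sum_{y\in L_n}\pi(y)\,\mathbf P_y(\tau_k<\tau_n). \tag{3}
$$
*Consequently there is a measurable function $F_{k,n}$ of $\omega_k,\dots,\omega_n$ alone such that*
$$
V_n-V_k=F_{k,n}+O(1). \tag{4}
$$

*Proof.* Observe the walk only when it is in $L_k\cup L_n$. This gives a finite irreducible Markov chain. For $x,y\in L_k\cup L_n$, the number of visits to $y$ during an excursion from $x$ is unchanged. By (F1), the restriction of $\pi$ is therefore invariant for this chain. Under an invariant measure of a finite chain, the flow out of a set equals the flow into it. For the set $L_k$ this is (3).

Now put
$$
F_{k,n}=\log\frac{\sum_{y\in L_n}\mathbf P_y(\tau_k<\tau_n)}{\sum_{x\in L_k}\mathbf P_x(\tau_n<\tau_k)} .
$$
Both sums are positive by irreducibility. They involve only paths that stay in the layers $k,\dots,n$, so they depend only on $\omega_k,\dots,\omega_n$. Inserting (2) into (3) gives $|V_n-V_k-F_{k,n}|\le4\log(1/\kappa)$. ∎

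The next lemma contains all the estimates on the walk that we need. Let
$$
G_r(x,k)=\mathbf E_x\,\#\{0\le s<\tau_r:\ X_s=k\}
$$
be the mean time spent in $L_k$ before reaching $L_r$.

**Lemma 2.** *Let $x\in L_n$ and $k\in\mathbb Z$. Then*
$$
\mathbf P_x(X_s=k)\le Ce^{V_n-V_k}\qquad\text{for all }s\ge0, \tag{5}
$$
$$
G_r(x,k)\le C\sum_{\max(n,k)\le j<r}e^{V_j-V_k}\qquad\text{for all }r>n. \tag{6}
$$
*For $r<n$, (6) holds with the sum taken over $r<j\le\min(n,k)$.*

*Proof.* Invariance gives $\pi(x)\mathbf P_x(X_s=k)\le\pi(L_k)$, so (5) follows from (2).

For (6), start the walk at $y\in L_j$ and cut it into i.i.d. excursions from $y$. Each excursion spends mean time $\pi(L_k)/\pi(y)$ in $L_k$, and visits $L_{j+1}$ with probability at least $\kappa$. The $q$-th excursion starts before $\tau_{j+1}$ with probability at most $(1-\kappa)^{q-1}$, and it is independent of that event. Summing over $q\ge1$,
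$$
G_{j+1}(y,k)\le\frac{\pi(L_k)}{\kappa\,\pi(y)}\le Ce^{V_j-V_k}.
$$
Moreover $G_{j+1}(y,k)=0$ if $k>j$. Now (6) follows from the strong Markov property at $\tau_{n+1},\dots,\tau_{r-1}$. The case $r<n$ is symmetric. ∎

**The potential is centred.** By recurrence, $G_r(o,0)\to\infty$ as $r\to\pm\infty$. So Lemma 2 gives
$$
\sum_{j\ge0}e^{V_j}=\infty\qquad\text{and}\qquad\sum_{j\le0}e^{V_j}=\infty .
$$
By (1), (2) and the ergodic theorem, $V_j/j\to\mathbb EV_1$ almost surely as $j\to\pm\infty$. The first divergence forces $\mathbb EV_1\ge0$, and the second forces $\mathbb EV_1\le0$. Hence
$$
\mathbb EV_n=0\qquad\text{for all }n. \tag{7}
$$

## 3. The potential is asymptotically Brownian

Let $\mathbb E_k$ denote conditional expectation given $\mathcal F_k=\sigma(\omega_n:n\le k)$.

**Lemma 3.** *There is a random variable $h$ with $|h|\le C$ such that*
$$
D:=V_1+h\circ\theta-h
$$
*satisfies $\mathbb E_1D=D$ and $\mathbb E_0D=0$.*

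*Proof.* For $N\ge2$ put
$$
h_N=\mathbb E_0V_N+(I-\mathbb E_0)V_{-N}.
$$
By (2) and (4), $V_N=F_{1,N}+O(1)$, and $F_{1,N}$ is independent of $\mathcal F_0$. Hence $\mathbb E_0V_N=\mathbb EV_N+O(1)=O(1)$, by (7). Also $V_{-N}=-F_{-N,0}+O(1)$, and $F_{-N,0}$ is $\mathcal F_0$-measurable. Hence $(I-\mathbb E_0)V_{-N}=O(1)$. So $|h_N|\le C$, and a subsequence of $(h_N)$ converges weakly in $L^2(\mathbb P)$ to some $h$ with $|h|\le C$.

From (1) and the identity $(\mathbb E_0Z)\circ\theta=\mathbb E_1(Z\circ\theta)$ we get
$$
V_1+h_N\circ\theta=\mathbb E_1V_{N+1}+(I-\mathbb E_1)V_{-N+1}.
$$
Substitute $V_{\pm N+1}=V_{\pm N}+V_1\circ\theta^{\pm N}$ and subtract $h_N$:
$$
V_1+h_N\circ\theta-h_N=(\mathbb E_1-\mathbb E_0)(V_N-V_{-N})+\mathbb E_1(V_1\circ\theta^N)+(I-\mathbb E_1)(V_1\circ\theta^{-N}).
$$
Along the subsequence, the left side converges weakly to $D$. The shift of an i.i.d. sequence is mixing, so $V_1\circ\theta^{\pm N}$ converges weakly to $\mathbb EV_1=0$. Thus the last two terms converge weakly to $0$. The remaining term lies in the subspace $\{Z\in L^2:\mathbb E_1Z=Z,\ \mathbb E_0Z=0\}$. This subspace is closed, hence weakly closed, so it contains $D$. ∎

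**Lemma 4.** *If $D=0$ almost surely, then $\mathcal J_0\subset\mathcal J_{al}$.*

*Proof.* If $D=0$, then $V_n=h-h\circ\theta^n$ for all $n$. So by (2), almost surely, $C^{-1}\le\pi\le C$ on the whole strip. The row vectors $\pi_n=\pi(n,\cdot)$ satisfy
$$
\pi_n=\pi_{n-1}P_{n-1}+\pi_nR_n+\pi_{n+1}Q_{n+1},\qquad \pi_nP_n\mathbf 1=\pi_{n+1}Q_{n+1}\mathbf 1 . \tag{8}
$$
The first equation is invariance, and the second is (3) for adjacent layers.

Fix $(P,Q,R)\in\mathcal J_0$ and $N\ge1$. With positive probability, $\omega_0,\dots,\omega_{N+1}$ all lie within $1/N$ of $(P,Q,R)$. Choose a good environment with this property and with $C^{-1}\le\pi\le C$. Put $\rho_N=N^{-1}\sum_{n=1}^N\pi_n$. Averaging (8) over $1\le n\le N$ gives
$$
\rho_N=\rho_N(P+Q+R)+O(1/N),\qquad \rho_N(P-Q)\mathbf 1=O(1/N).
$$
The entries of $\rho_N$ lie in $[C^{-1},C]$. Any limit point of $(\rho_N)$, normalized to a probability vector, shows that $(P,Q,R)\in\mathcal J_{al}$. ∎

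Under the hypotheses of the theorem we therefore have $\sigma^2:=\mathbb ED^2>0$. Extend $V$ to $\mathbb R$ by linear interpolation, and for $t\ge2$ put
$$
u=\log t,\qquad W_t(s)=V_{su^2}/u\quad(s\in\mathbb R).
$$
We claim that
$$
W_t\to\sigma B\quad\text{in law, for locally uniform convergence on }\mathbb R. \tag{9}
$$
By Lemma 3, $V_n=\sum_{k=0}^{n-1}D\circ\theta^k+O(1)$ for $n\ge0$, and the $D\circ\theta^k$ are bounded stationary ergodic martingale differences. So (F2) gives the convergence on every interval $[0,T]$. By (1), $V$ has the same law as $V_{N+\cdot}-V_N$ for every integer $N$. Taking $N=\lceil Tu^2\rceil$ gives the convergence on $[-T,T]$, which proves (9).

## 4. Localization

Let $w=\sigma B$. Define
$$
c_+=\inf\Big\{s>0:\ w(s)-\min_{[0,s]}w=1\Big\},\qquad H_+=\max_{[0,c_+]}w ,
$$
and let $b_+$ be the point where $w$ attains its minimum on $[0,c_+]$. Define $c_-<0$, $H_-$ and $b_-$ symmetrically on the negative half-line. Set
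$$
b(w)=\begin{cases}b_+&\text{if }H_+<H_-,\\ b_-&\text{if }H_-<H_+.\end{cases}
$$

This is almost surely well defined. Indeed $c_+<\infty$, and for each rational $q>0$ the minimum of $w$ on $[0,q]$ is negative and attained only once. Taking $q$ just below $c_+$ shows that $b_+$ is unique and positive. It also shows that $H_+$ equals $\max_{[0,q]}w$ or $1+\min_{[0,q]}w$ for some rational $q$. These countably many variables have no atoms, so neither has $H_+$. Since $H_+$ and $H_-$ are independent, they differ almost surely.

**Lemma 5 (the valley).** *Almost surely on $\{H_+<H_-\}$, with $b=b(w)>0$, there are $a<0$ and $c>b$ such that:*

1. *$w(a)>\max_{[0,b]}w$;*
2. *$w(s')-w(s)<1$ whenever $a\le s\le s'$ and $0\le s'\le b$;*
3. *$\min(w(a),w(c))>w(b)+1$;*
4. *$w(s)>w(b)$ for all $s\in[a,c]\setminus\{b\}$.*

*The mirror statement holds on $\{H_-<H_+\}$.*

*Proof.* Choose $a\in[c_-,0)$ with $w(a)=H_-$. By the strong Markov property at $c_+$, there are points $c>c_+$ arbitrarily close to $c_+$ with $w(c)>w(c_+)=w(b)+1$. Choose one so close that $w>w(b)$ on $[c_+,c]$. Since $H_->H_+\ge w(b)+1$, properties 1 and 3 hold.

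For $s\ge0$, properties 2 and 4 follow from the definitions of $c_+$, $b_+$ and $c$. For $s\in[a,0]$, the definition of $c_-$ gives $w(a)-w(s)\le1$, so
$$
w(s)\ge H_--1>H_+-1\ge w(b).
$$
This gives property 4. It also gives property 2, because $w(s')\le H_+$. ∎

**Lemma 6.** *Let $w$ be a continuous function, and suppose that $a<0<b<c$ satisfy properties 1–4, or that their mirror image holds. Let $\omega^{(t)}$ be good environments with $W_t(\omega^{(t)})\to w$ locally uniformly. Then for every site $z$ and every $\eta>0$,*
$$
\mathbf P_z^{\omega^{(t)}}\big(|X_t/u^2-b|>\eta\big)\longrightarrow0 .
$$

*Proof.* Lemma 2 is symmetric under reflection, so it suffices to treat $b>0$. We work in the environment $\omega^{(t)}$, and implicit constants may now depend on $a$ and $c$. Let $z\in L_n$, and put
$$
\alpha=\lfloor au^2\rfloor,\qquad\beta=\lfloor bu^2\rfloor,\qquad\gamma=\lfloor cu^2\rfloor .
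$$
For large $t$ we have $\alpha<n<\beta<\gamma$. Uniformly in $j,k\in[\alpha,\gamma]$,
$$
e^{V_j-V_k}=t^{\,w(j/u^2)-w(k/u^2)+o(1)} .
$$
Properties 1–3, and property 4 restricted to $|s-b|\ge\eta$, are strict inequalities on compact sets. Since $w$ is continuous and $n/u^2\to0$, there is $\delta>0$ such that for all large $t$ they give, in order,
$$
\begin{aligned}
e^{V_j-V_\alpha}&\le t^{-\delta}&&\text{for }n\le j<\beta,\\
e^{V_j-V_k}&\le t^{1-\delta}&&\text{for }k>\alpha,\ \max(n,k)\le j<\beta,\\
e^{V_\beta-V_k}&\le t^{-1-\delta}&&\text{for }k\in\{\alpha,\gamma\},\\
e^{V_\beta-V_k}&\le t^{-\delta}&&\text{for }k\in K,
\end{aligned}
$$
where $K=\{k\in\mathbb Z:\alpha<k<\gamma,\ |k/u^2-b|>\eta\}$.

*The walk reaches the bottom by time $t$.* If $\tau_\beta>t$, then before $\tau_\beta$ the walk either visits $L_\alpha$ or spends more than $t$ units of time strictly between $L_\alpha$ and $L_\beta$. By Markov's inequality, (6) and the first two bounds,
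$$
\mathbf P_z(\tau_\beta>t)\le G_\beta(z,\alpha)+\frac1t\sum_{\alpha<k<\beta}G_\beta(z,k)=O(u^4t^{-\delta}).
$$

*It is then found near the bottom.* Let $y\in L_\beta$ and $0\le s\le t$. If the walk from $y$ has $|X_s/u^2-b|>\eta$, then either it visits $L_\alpha\cup L_\gamma$ by time $t$, or $X_s\in K$. By (5) and the last two bounds,
$$
\mathbf P_y\big(|X_s/u^2-b|>\eta\big)\le\sum_{r=1}^t\mathbf P_y\big(X_r\in\{\alpha,\gamma\}\big)+\sum_{k\in K}\mathbf P_y(X_s=k)=O(u^2t^{-\delta}),
$$
uniformly in $y$ and $s$.

Since $u=\log t$, both bounds tend to $0$. The strong Markov property at $\tau_\beta$ completes the proof. ∎

**Proof of the theorem.** For $t\ge2$, let $b_t(\omega)$ be the smallest median of $X_t/u^2$ under $\mathbf P_o^\omega$.

By (9) and (F3), there are environments $\omega^{(t)}$, each of law $\mathbb P$, and a path $w$ distributed as $\sigma B$, such that $W_t(\omega^{(t)})\to w$ locally uniformly, almost surely. By Lemmas 5 and 6, almost surely and for every $z$, the law of $X_t/u^2$ under $\mathbf P_z^{\omega^{(t)}}$ converges to the point mass at $b(w)$.

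Taking $z=o$ gives $b_t(\omega^{(t)})\to b(w)$ almost surely. Hence, for every $z$ and every $\eta>0$,
$$
\mathbf P_z^{\omega^{(t)}}\big(|X_t/u^2-b_t(\omega^{(t)})|\le\eta\big)\to1\quad\text{almost surely.}
$$
Each $\omega^{(t)}$ has law $\mathbb P$. So the first convergence shows that $b_t\to b(\sigma B)$ in law, and the second gives the localization statement. ∎

## 5. Walks on $\mathbb Z$ with bounded jumps

Theorem 2 of [BG08] is the following statement with the additional assumption $p(x,\pm m)\ge\varepsilon$. Its authors remark that a more technical version of their argument would remove that assumption. Here their reduction to the strip applies directly.

**Corollary.** *Let $p(x,\cdot)$, $x\in\mathbb Z$, be i.i.d. probability vectors on $\{-m,\dots,m\}$ with $p(x,\pm1)\ge\varepsilon>0$. Consider the walk that jumps from $x$ to $x+j$ with probability $p(x,j)$. If it is almost surely recurrent and $\mathbb P\big(\sum_jj\,p(0,j)\ne0\big)>0$, then its position satisfies the conclusion of the theorem.*

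*Proof.* Identify $nm+i$ with $(n,i)$, where $1\le i\le m$. This gives an i.i.d. environment on the strip. Sites in adjacent layers are joined by a monotone path of at most $2m-1$ unit steps, so (E) holds with $\kappa=\varepsilon^{2m-1}$.

Take $p$ in the support of the law of $p(0,\cdot)$ with $\sum_jjp(j)\ne0$. The triple $(P,Q,R)$ built from $m$ copies of $p$ lies in $\mathcal J_0$. The matrix $P+Q+R$ describes an irreducible random walk on $\mathbb Z/m\mathbb Z$, so its only stationary probability vector $\rho$ is uniform. A jump by $j$ changes the layer from exactly $|j|$ of the $m$ sites of a layer. Hence
$$
\rho(P-Q)\mathbf 1=m^{-1}\sum_jjp(j)\ne0,
$$
and the theorem applies. The position on $\mathbb Z$ is $mX_t+Y_t$, so it remains to multiply $b_t$ by $m$. By Brownian scaling, this replaces $\sigma$ by $\sigma/\sqrt m$. ∎
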